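\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\eps{\epsilon}
\def\p{\partial}
\def\al{\alpha}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\fa{\mathfrak a}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Fractalization for water waves]{Dispersive fractalization for the gravity--capillary water wave system on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two dimensional periodic water waves with surface tension, released from rest from a surface whose third derivative has bounded variation and a jump. For the linearized problem such a jump is known to dissolve into a fractal. We prove that this also happens for the full nonlinear system, with no smallness assumption. At every positive time of existence the third derivative is H\"older continuous and its graph has Minkowski dimension between $11/8$ and $3/2$. At almost every time the dimension is exactly $3/2$.
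\end{abstract}

\maketitle

\section{Introduction}

A periodic wave that starts with a jump need not keep it. Under the linear Schr\"odinger flow on $\T=\R/2\pi\Z$, a step function returns as a step function when $t/2\pi$ is rational, and is continuous at all other times. Berry and Klein \cite{BK} used this flow to explain the images that Talbot \cite{Ta} had seen behind a grating, and they predicted that the continuous profiles are fractal. Oskolkov \cite{Os} proved the continuity for all data of bounded variation. Building on \cite{KR}, Rodnianski \cite{Ro} showed that for data with a jump the graph has Minkowski dimension\footnote{Let $n(\delta)$ be the number of squares of a grid of mesh $\delta$ that meet a bounded planar set. Its lower and upper Minkowski dimensions, $\underline{\dim}$ and $\overline{\dim}$, are the lower and upper limits of $\log n(\delta)/\log(1/\delta)$ as $\delta\to0$.} $\frac32$ at almost every time.

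Erdo\u gan and Tzirakis \cite{ET} extended these results to the cubic Schr\"odinger equation. They showed that, up to a phase, the solution differs from the linear one by a smoother function. Other semilinear equations are treated in \cite{CET}. For the Benjamin--Ono equation, where the smoothing holds after a gauge transform, see \cite{Ch}.

Chen and Olver \cite{CO1,CO2} raised the question of what happens when the dispersion relation is not a polynomial, as is the case for water waves. Their simulations also suggest that fractalization persists for nonlinear equations, integrable or not. The closest rigorous work is that of Erdo\u gan and Shakan \cite{ES}. For the linear equation with the capillary dispersion relation $|k|^{3/2}$, they proved that bounded variation data with a jump become continuous at every $t\ne0$. They placed the upper dimension of the graph in $[\frac54,\frac74]$ for every $t\ne0$, and in $[\frac{11}8,\frac{13}8]$ for almost every $t$. They also treated the linearized water wave equations and a semilinear model. To our knowledge, no such result was known for the nonlinear water wave problem.

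Here we study that problem. An ideal irrotational fluid fills the region $y<\eta(t,x)$, $x\in\T$. Its velocity potential $\phi$ is the bounded harmonic extension of a function $\psi$ on the surface, and $G(\eta)\psi=(\phi_y-\eta_x\phi_x)|_{y=\eta}$. With gravity $g\ge0$ and unit surface tension, a wave released from rest satisfies
\begin{equation}\label{ww}
\left\{
\begin{aligned}
&\eta_t=G(\eta)\psi,\\
&\psi_t+g\eta+\frac12\psi_x^2-\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}=\frac{\eta_{xx}}{(1+\eta_x^2)^{3/2}},\\
&\eta(0)=\eta_0,\qquad\psi(0)=0.
\end{aligned}\right.
\end{equation}
Alazard, Burq and Zuily \cite{ABZ} proved that data in $H^{s+1/2}\times H^s$, $s>\frac52$, have a unique local solution which is continuous in that space. (They work on the line; see \cite{ABH} for the periodic setting.) If $\eta_0'''$ has bounded variation, this applies to every $s\in(\frac52,3)$. Our main result holds on the whole interval of existence.

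\begin{theorem}\label{main}
Suppose that $\eta_0'''$ has bounded variation and at least one jump. Let $s<3$ be sufficiently close to $3$, and let $(\eta,\psi)\in C([0,T];H^{s+1/2}\times H^s)$ solve \eqref{ww}. Denote by $\Gamma_t$ the graph of $\eta_{xxx}(t,\cdot)$.\\
i) For every $t\in(0,T]$, the function $\eta_{xxx}(t,\cdot)$ is H\"older continuous and
$$\tfrac{11}8\le\underline{\dim}\,\Gamma_t\le\overline{\dim}\,\Gamma_t\le\tfrac32.$$
ii) For almost every $t\in(0,T]$, both dimensions equal $\frac32$.\\
iii) There is $T_0>0$ such that, for $t\le T_0$, both statements hold for the part of $\Gamma_t$ above every interval.
\end{theorem}

In particular, the jump never revives. The bounds are narrower than those quoted above for the linear model. The third derivative is the first one that can jump within the Cauchy theory known to us \cite{ABZ,Ai,Wan}, since a jump in $\eta_0''$ forces $\eta_0\notin H^{5/2}$.

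As in \cite{ET}, we write the solution as an explicit series plus a smoother remainder. The system \eqref{ww} is quasilinear, so the series cannot be the linear evolution. It runs on a clock set by the length of the surface, and its $k$th phase contains a term of order $k^{1/2}$ that varies in space. We obtain it from an equation for the curvature, and then read off the dimension from estimates for exponential sums with these variable phases.

\section{Earlier methods and the proof of Theorem~\ref{main}}\label{sec:main}

We write $\widehat f(k)=\frac1{2\pi}\int fe^{-ikx}dx$ and $\la k\ra=(1+k^2)^{1/2}$, and $P_+$ is the projection on the frequencies $k\ge1$. The letter $N$ denotes a dyadic integer and $\eps$ an arbitrarily small positive number. Implicit constants may depend on the solution.

The notation $a\pm$ stands for $a\pm C(3-s)$, where the absolute constant $C$ will be increased finitely many times. Let $X^a$ be the class of H\"older continuous maps from $[0,T]$ to $H^{a-}(\T)$. By interpolation, a map is in $X^a$ if it is bounded in $H^{a-}$ and H\"older continuous in some weaker Sobolev norm. For $a>\frac12$, elements of $X^a$ are H\"older continuous in both variables. The Sobolev product rule gives
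\begin{equation}\label{prod}
X^a\cdot X^b\subset X^{\min(a,\,b,\,a+b-\frac12)},\qquad a+b>0.
\end{equation}
Sobolev norms depend only on the moduli of Fourier coefficients, so this rule also applies to bounded bilinear Fourier multipliers.

Following \cite{AM,CHS}, we parametrize the surface proportionally to arclength:
$$z(t,\al)=x+i\eta(t,x),\qquad z_\al=\ell(t)e^{i\theta},\qquad \kappa=\theta_\al/\ell.$$
Here $2\pi\ell$ is the length of one period and $\kappa$ is the curvature. Let $w=\phi_x+i\phi_y$ be the velocity on the surface. The first equation in \eqref{ww} says that $w=z_t+Vz_\al$ with $V$ real. We move the origin of $\al$ so that $V$ has mean zero at each time, and we set
$$\lambda(t)=\ell(t)^{-3/2},\qquad \tau(t)=\int_0^t\lambda(t')\,dt'.$$
The following smoothing theorem is proved in Section~\ref{sec:smooth}.

\begin{theorem}\label{smooth}
Let $(\eta,\psi)$ be as in Theorem~\ref{main}. There are $\gamma>0$ and real functions $\beta_1\in X^3$, $\beta_2\in X^{5/2}$, with $\p_t\beta_1\in X^{3/2}$, such that
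\begin{equation}\label{formula}
\kappa_\al=\rho\,\im\big(e^{i\beta_2}S\big)+\cN,\qquad
S=\sum_\pm\sum_{k\ge1}\frac{\widehat m(k)}k\,e^{ik\al\pm i\vartheta_k},
\end{equation}
and $\sup_{0\le t\le T}\|\cN(t)\|_{H^{1/2+\gamma}}<\infty$. Here
$$\vartheta_k=k^{3/2}\tau(t)-k^{1/2}\beta_1(t,\al),\qquad
\rho=\Big(\frac{\ell(0)}{\ell(t)}\Big)^{9/4},\qquad m=e^{-i\beta_2(0)}\kappa_{\al\al}(0).$$
\end{theorem}

\noindent
{\bf Remark 1.} Phase corrections of the form $k^{1/2}\beta_1$ appear in the work of Alazard and Baldi \cite{AB} on standing waves, and in \cite{ABH}. Those papers concern small solutions of high regularity. Here the solution may be large, and $V$ is only in $H^{2-}$.

\medskip
The waves in \eqref{formula} are almost orthogonal. For $k\sim N$, we say that a function $h(\al,k)$ has \emph{size} $A$ if
$$h=\sum_jh_j(\al)d_j(k),\qquad\sum_j\|h_j\|_\infty\|d_j\|_\infty\les A.$$
Sizes multiply. If $h$ has size $A\les1$, then so does $e^h-1$.

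\begin{lemma}\label{orth}
If $b$ is real, $\|b\|_{C^2}\les1$, and $h$ has size $A$, then
$$\Big\|\sum_{k\sim N}c_k\,h(\al,k)\,e^{ik\al+i\sqrt k\,b(\al)}\Big\|_{L^2}\les A\|c\|_{\ell^2}.$$
\end{lemma}

\begin{proof}
We may assume that $h=1$ and that $N$ is large. The inner product of the $k$th and $j$th waves has phase $(k-j)\big(\al+b/(\sqrt k+\sqrt j)\big)$. For $j\ne k$, one integration by parts bounds it by $N^{-1/2}|k-j|^{-1}$. Now apply Schur's test.
\end{proof}

For a real $\omega\in C_c^\infty(0,\infty)$, put
$$K^\pm_\omega(\al,y)=\sum_k\omega(k/N)\,e^{ik(\al-y)\pm i\vartheta_k(t,\al)}.$$
Call an interval $J$ \emph{admissible} at time $t$ if $\tau\,\p_\al^2\beta_1\ge-1$ on $J$. The function $\p_\al^2\beta_1$ is continuous and has mean zero, so admissible intervals exist at every time. For small $t$ all intervals are admissible. The next proposition is proved in Section~\ref{sec:sums}.

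\begin{proposition}\label{sums}
Fix $t\in(0,T]$, an admissible interval $J$, and $y_0\in\T$.\\
a) $|K^\pm_\omega(\al,y)|\les N^{3/4}$, uniformly in $\al$ and $y$.\\
b) Let $\chi\in C^1$ be supported in $J$, and let $y\in\T$. As $N\to\infty$, the four quantities
$$\frac1N\int\chi\,K^\pm_{\omega_1}(\al,y)\,\overline{K^+_\omega(\al,y_0)}\,d\al,\qquad
\frac1N\int\chi\,K^\pm_{\omega_1}(\al,y)\,K^+_\omega(\al,y_0)\,d\al$$
tend to zero, with one exception: for $y=y_0$, the first one with the sign $+$ tends to $\int\chi\cdot\int\omega_1\omega$.\\
c) $\|K^+_\omega(\cdot,y_0)\|_{L^4(J)}\les N^{9/16+\eps}$.\\
d) If $t$ is outside a null set depending on $\omega$ and $y_0$, then $\|K^+_\omega(\cdot,y_0)\|_{L^4(\T)}\les N^{1/2+\eps}$.
\end{proposition}

We now prove Theorem~\ref{main}. The link between dimension and smoothness in $L^1$ goes back to Deliu and Jawerth \cite{DJ}. Chamizo and C\'ordoba \cite{CC} used mean square estimates for upper bounds on the dimension, and $L^4$ estimates were used for lower bounds in \cite{CC,ES}.

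Differentiating $\eta_x=\tan\theta$ twice gives
$$\eta_{xxx}=\frac{\ell^{-1}\kappa_\al+3\kappa^2\tan\theta}{\cos^4\theta}.$$
At $t=0$ this shows that $m$ is a finite measure with an atom, say at $y_0$. It also shows that, whenever $\kappa_\al(t)$ is continuous, $\Gamma_t$ is a bi-Lipschitz image of its graph. So we fix $t>0$ and study $F=\kappa_\al(t)$.

\medskip
\noindent\emph{Continuity and the upper bound.}
Decompose $S$ by a smooth dyadic partition of unity in $k$. The $N$th piece has the form $\sum_\pm\frac1{2\pi N}\int K^\pm_\omega(\al,y)\,dm(y)$. Decompose $\cN$ into Littlewood--Paley pieces. We may assume $\gamma\le\frac14$. By Lemma~\ref{orth} and Proposition~\ref{sums}a), we obtain $F=\sum F_N$ with
\begin{equation}\label{blocks}
\|F_N\|_2\les N^{-1/2},\qquad\|F_N'\|_2\les N^{1/2},\qquad\|F_N\|_\infty\les N^{-\gamma}.
\end{equation}
Hence $|F_N(\al+y)-F_N(\al)|\les\min(N^{-\gamma},|Ny|^{1/2})$, and $F$ is H\"older continuous.

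Cover $\T$ by consecutive intervals $I$ of length $\delta$. For $N\le1/\delta$ we have $\sum_I\osc_IF_N\les\|F_N'\|_1\les N^{1/2}$. For $N>1/\delta$ we have
$$\sum_I\sup_I|F_N|^2\les\delta^{-1}\|F_N\|_2^2+\|F_N\|_2\|F_N'\|_2\les1,$$
and therefore $\sum_I\osc_IF_N\les\min(\delta^{-1/2},\delta^{-1}N^{-\gamma})$. Summing in $N$ gives
$$n(\delta)\les\delta^{-1}\Big(1+\sum_I\osc_IF\Big)\les\delta^{-3/2}\log(1/\delta).$$

\noindent\emph{The lower bounds.}
Let $J$ be admissible. Choose nonzero smooth functions $\chi,\omega\ge0$, compactly supported in the interior of $J$ and in $(0,\infty)$ respectively. We test $F$ against
$$h_N=\chi\,e^{-i\beta_2}\,\overline{K^+_\omega(\cdot,y_0)}.$$
This function satisfies
\begin{equation}\label{test}
\|h_N\|_2\les N^{1/2},\qquad\|h_N\|_{H^{-1}}\les N^{-1/2}.
\end{equation}
The first bound is Lemma~\ref{orth}. For the second, let $E=\chi e^{i\beta_2-i\sqrt k\beta_1}$ and write
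$$e^{ik\al}E=\p_\al\Big[e^{ik\al}\Big(\frac E{ik}+\frac{E'}{k^2}\Big)\Big]-e^{ik\al}\frac{E''}{k^2}.$$
Lemma~\ref{orth} applies to all the resulting sums except the one containing $\p_\al^2\beta_2\in L^2$. That one is $O(N^{-1})$ in $L^2$ by the triangle inequality.

We claim that
\begin{equation}\label{limit}
\lim_{N\to\infty}\int Fh_N\,d\al=\frac{\rho\,m(\{y_0\})}{4\pi i}\int\chi\,d\al\int\frac{\omega(\xi)}\xi\,d\xi\ne0.
\end{equation}
By \eqref{test} and interpolation, $\cN$ contributes $O(N^{-\gamma})$. Let $A$ be large, and let $\omega_0\in C_c^\infty(0,\infty)$ satisfy $0\le\omega_0\le1$ and $\omega_0=1$ on $[1/A,A]$. Split the terms of $S$ with the weights $\omega_0(k/N)$ and $1-\omega_0(k/N)$. In the second part, the terms with $k>AN$ have total $L^2$ norm $O((AN)^{-1/2})$, and those with $k<N/A$ have total $H^1$ norm $O((N/A)^{1/2})$. By \eqref{test} they contribute $O(A^{-1/2})$. The first part equals
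$$\sum_\pm\frac1{2\pi N}\int K^\pm_{\omega_1}(\al,y)\,dm(y),\qquad\omega_1(\xi)=\omega_0(\xi)/\xi.$$
The quantities in Proposition~\ref{sums}b) are bounded uniformly in $y$ and $N$, by Lemma~\ref{orth}. By dominated convergence in $y$, the contribution of the first part tends to the right side of \eqref{limit}. Letting $A\to\infty$ proves the claim.

Let $F^\delta(\al)$ be the mean of $F$ over $[\al,\al+\delta]$. By \eqref{blocks}, $\|F(\cdot+y)-F\|_2\les|y|^{1/2}$, so
$$\|F-F^\delta\|_2\les\delta^{1/2},\qquad\|F^\delta\|_{H^1}\les\delta^{-1/2}.$$
Take $N\in[A/\delta,2A/\delta)$, so that $|\int F^\delta h_N|\les A^{-1/2}$. For a large fixed $A$ and all small $\delta$, \eqref{limit} and H\"older's inequality give
$$1\les\Big|\int(F-F^\delta)h_N\Big|\les\|F-F^\delta\|_{L^1(\operatorname{supp}\chi)}^{1/2}\ \delta^{1/4}\,\|h_N\|_4.$$
Since $F$ is continuous, the $L^1$ norm here is $\les\delta^2n_J(\delta)$, where $n_J$ counts the squares that meet the graph over $J$. Thus a bound $\|h_N\|_4\les N^p$ implies $n_J(\delta)\gtrsim\delta^{2p-5/2}$. Parts c) and d) of Proposition~\ref{sums} give the lower bounds $\frac{11}8$ and $\frac32$ over every admissible interval. This proves all three parts of Theorem~\ref{main}.

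\section{Proof of Theorem~\ref{smooth}}\label{sec:smooth}

Define the material derivative, the rate of strain and the dispersion operator by
$$D=\p_t+V\p_\al,\qquad\mu=V_\al+\ell_t/\ell,\qquad\Lambda=\lambda|\p_\al|^{3/2}.$$
Second order equations for the curvature are a known tool for energy estimates; see \cite{SZ}. We need one whose remainder is half a derivative better than an energy estimate requires. It is derived in Section~\ref{sec:curv}.

\begin{proposition}\label{curv}
We have $z-\al\in X^{7/2}$, $\ell\in C^3$, $D\kappa\in X^0$, and
$$V\in X^2,\qquad V_t\in X^{1/2},\qquad V_{tt}\in X^{-1}.$$
Both $V$ and $D\kappa$ vanish at $t=0$, and
\begin{equation}\label{second}
D^2\kappa+6\mu D\kappa+\Lambda^2\kappa\in X^{1/2}.
\end{equation}
\end{proposition}

In this section a prime denotes $\p_\al$, and $\gamma>0$ may decrease from line to line.

\medskip
\noindent\emph{A first order equation.}
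For all integers $k,n$,
$$\big|k(|k|^{3/2}-|k+n|^{3/2})+\tfrac32n|k|^{3/2}\big|\les n^2|k|^{1/2}.$$
Since $V''\in X^0$ and $|\p_\al|^{1/2}\kappa\in X^1$, this and \eqref{prod} give $[D,\Lambda]\kappa+\frac32\mu\Lambda\kappa\in X^{1/2}$. Let $u=D\kappa-i\Lambda\kappa\in X^0$. By \eqref{second}, $Du+i\Lambda u+6\mu\re u+\frac32i\mu\im u\in X^{1/2}$. That is,
\begin{equation}\label{first}
\cL u:=\cL_0u+\tfrac94\mu\bar u\in X^{1/2},\qquad\cL_0=\p_t+V\p_\al+i\Lambda+\tfrac{15}4\mu.
\end{equation}
The initial value is $u(0)=i\lambda(0)|\p_\al|^{-1/2}\kappa''(0)$.

A \emph{symbol of order $q$} is a smooth function $p$ with $|p^{(j)}(\xi)|\les\la\xi\ra^{q-j}$ for all $j$. On the integers it satisfies
\begin{equation}\label{symb}
|p(k+n)-p(k)|\les|n|\la k\ra^{-1}\big(\la k\ra^q+\la k+n\ra^q\big).
\end{equation}
For $|a|\le\frac14$, multiplication by $V'$ or by $\mu$ is bounded on $H^a$. By \eqref{symb}, $[\la\p_\al\ra^a,V]\p_\al$ then maps $H^a$ to $L^2$. Therefore
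\begin{equation}\label{energy}
\|v(t)\|_{H^a}\les\|v(0)\|_{H^a}+\int_0^t\|\cL v\|_{H^a}\,dt',\qquad|a|\le\tfrac14.
\end{equation}
The usual argument with Friedrichs mollifiers gives existence and uniqueness for this linear problem in $C([0,T];H^a)$.

\medskip
\noindent\emph{The phases.}
Define $\beta_1,\beta_2,\beta_3$ successively by
\begin{equation}\label{phases}
\tfrac32\lambda\beta_1'=-V,\qquad\tfrac32\lambda\beta_2'=-Q_1,\qquad\tfrac32\lambda\beta_3'=-Q_2,
\end{equation}
where
\begin{align*}
Q_1&=\p_t\beta_1+V\beta_1'+\tfrac38\lambda(\beta_1')^2,\\
Q_2&=\p_t\beta_2+V\beta_2'+\tfrac34\lambda\beta_1'\beta_2'-\tfrac1{16}\lambda(\beta_1')^3-i\big(\tfrac{15}4V'+\tfrac38\lambda\beta_1''\big).
\end{align*}
The means of $\beta_1$ and $\beta_2$ vanish at $t=0$, and their time derivatives are chosen so that $Q_1$ and $\re Q_2$ have mean zero. The mean of $\im Q_2$ vanishes automatically, and we take $\beta_3$ with mean zero. Then $\beta_1$ and $\beta_2$ are real and $\beta_1(0)=0$. By Proposition~\ref{curv} and \eqref{prod},
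$$\beta_1\in X^3,\quad\p_t\beta_1\in X^{3/2},\quad\p_t^2\beta_1\in X^0,\quad\beta_2\in X^{5/2},\quad\p_t\beta_2\in X^1,\quad\beta_3\in X^2.$$

Fix $N$ and put $M=N^{3/4}$. A tilde denotes a smooth Fourier cutoff in $\al$ at frequency $M$. Thus $\|h-\tilde h\|_\infty\les M^{\frac12-a+}$ for $h\in X^a$, $a>\frac12$. For $\beta_3$ and $\mu$ only, the tilde also includes a mollification in $t$ at scale $N^{-1/4}$, after extending them by their values at $t=0$ and $t=T$. Since $\beta_3'$ and $\mu$ are H\"older continuous,
$$\|\tilde\beta_3'-\beta_3'\|_\infty+\|\tilde\mu-\mu\|_\infty\les N^{-\gamma},\qquad
\|\p_t\tilde\beta_3\|_\infty+\|\p_t\tilde\mu\|_\infty\les N^{1/4}.$$
For $N\le k<2N$ let
$$\varphi_k=k^{1/2}\tilde\beta_1+\tilde\beta_2+k^{-1/2}\tilde\beta_3,\qquad
e_k=\Big(\frac{\ell(0)}{\ell(t)}\Big)^{15/4}e^{i(k\al-k^{3/2}\tau+\varphi_k)}.$$
The derivative $\varphi_k'$ has size $N^{1/2}$, and $\varphi_k^{(j)}$ has size $N^{1/2}M^{j-2}$ for $j\ge2$. Lemma~\ref{orth} applies to sums of the $e_k$, uniformly in $t$.

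\medskip
\noindent\emph{An approximate solution.}
If $p$ has order $q$, with $|q|\le2$, Taylor's formula on the Fourier side gives
\begin{equation}\label{taylor}
p(-i\p_\al)(e^{ik\al}E)=e^{ik\al}\sum_{j<40}\frac{p^{(j)}(k)}{j!}(-i\p_\al)^jE+O_{L^2}\big(N^{-38}\|E\|_{H^{40}}\big).
\end{equation}
We use this with $E=he^{i\varphi_k}$, where $\|h^{(j)}\|_\infty\les M^j$ for all $j$. The remainder is then $O(N^{-8})$, and the $j$th term of the sum is $e^{i\varphi_k}$ times a function of size $N^{q-j/4}$. Hence, with sums over $N\le k<2N$,
\begin{equation}\label{mult}
p(-i\p_\al)\Big(h\sum c_ke_k\Big)=h\sum p(k)c_ke_k+O_{L^2}\big(N^{q-1/4}\|c\|_{\ell^2}\big).
\end{equation}

For $\Lambda$ we take $h=1$ and keep more terms. Each term of \eqref{taylor} is $e^{ik\al+i\varphi_k}$ times a combination of products $k^{3/2}\prod_i k^{-j_i}\varphi_k^{(j_i)}$. A factor $k^{-j}\varphi_k^{(j)}$ has size $N^{-1/2}$ if $j=1$, size $N^{-3/2}$ if $j=2$, and size $N^{-7/4}$ if $j\ge3$. So, up to the remainder in \eqref{taylor} and a function of size $N^{-1/4}$,
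$$\frac{\Lambda e_k}{\lambda e_k}=k^{3/2}+\tfrac32k^{1/2}\varphi_k'+\tfrac38k^{-1/2}\big((\varphi_k')^2-i\varphi_k''\big)-\tfrac1{16}k^{-3/2}(\varphi_k')^3.$$
Collecting powers of $k$, we find with the same errors that
$$\frac{\cL_0e_k}{ie_k}=k\big[V+\tfrac32\lambda\tilde\beta_1'\big]+k^{1/2}\big[Q_1^*+\tfrac32\lambda\tilde\beta_2'\big]+\big[Q_2^*+\tfrac32\lambda\tilde\beta_3'\big].$$
The star means that $\beta_1,\beta_2$ are replaced by $\tilde\beta_1,\tilde\beta_2$. By \eqref{phases}, the first two brackets are $O(M^{-3/2+})=O(N^{-9/8+})$ in $L^\infty$, and the third is $O(N^{-\gamma})$. Thus the right side has size $N^{-\gamma}$.

Now take $c_k=i\lambda(0)k^{-1/2}\widehat m(k)$. Its $\ell^2$ norm on each block is $O(1)$. Set
$$U_N=\sum c_ke_k,\qquad Z_N=-\frac{9\tilde\mu}{8i\lambda}\sum k^{-3/2}\,\overline{c_ke_k}.$$
We have shown that $\|\cL_0U_N\|_2\les N^{-\gamma}$. The role of $Z_N$ is to cancel the conjugate term in \eqref{first}. By direct differentiation and by \eqref{mult}, each of $\p_tZ_N$ and $i\Lambda Z_N$ equals $-\frac98\tilde\mu\,\overline{U_N}+O_{L^2}(N^{-1/4})$. Also $\|Z_N\|_2\les N^{-3/2}$ and $\|Z_N\|_{H^1}\les N^{-1/2}$. Consequently
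$$\|\cL(U_N+Z_N)\|_{L^\infty_tL^2}+\Big\|(U_N+Z_N)(0)-e^{i\beta_2(0)}\sum c_ke^{ik\al}\Big\|_2\les N^{-\gamma}.$$
Both functions are $O(N^C)$ in $H^{1/4}$. By interpolation they are summable over $N$ in $H^\gamma$, for a smaller $\gamma>0$.

By \eqref{mult}, the series $u_+=\sum_N(U_N+Z_N)$ converges in $C([0,T];H^{-1/4})$. It satisfies $\cL u_+\in L^\infty_tH^\gamma$, and modulo $H^\gamma$,
$$u_+(0)\equiv i\lambda(0)e^{i\beta_2(0)}|\p_\al|^{-1/2}P_+m\equiv i\lambda(0)|\p_\al|^{-1/2}P_+\big(e^{i\beta_2(0)}m\big)=P_+u(0).$$
In the middle step the commutator is in $H^{1/2}$, by \eqref{symb} with $q=-\frac12$ and $m\in H^{-1}$.

For negative frequencies we reflect $\al\to-\al$. This replaces $V$ by $-V(-\al)$ and $\mu$ by $\mu(-\al)$. By \eqref{phases}, it replaces $\beta_1$ by $\beta_1(-\al)$ and $\beta_2$ by $-\beta_2(-\al)$. We repeat the construction with the coefficients $i\lambda(0)k^{-1/2}\overline{\widehat m(k)}$ and reflect back. The result is a series $u_-$ with leading phases $-k\al-\vartheta_k-\beta_2$, such that $\cL u_-\in L^\infty_tH^\gamma$ and $u_-(0)-(1-P_+)u(0)\in H^\gamma$. By \eqref{first}, \eqref{energy} and uniqueness in $H^{-1/4}$,
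\begin{equation}\label{diff}
\sup_{0\le t\le T}\|u-u_+-u_-\|_{H^\gamma}<\infty.
\end{equation}

\noindent\emph{Return to the curvature.}
We have $\kappa_\al=-\lambda^{-1}\im\big(p(-i\p_\al)u\big)$, where $p(k)=ik|k|^{-3/2}$ for $k\ne0$ and $p(0)=0$. The difference in \eqref{diff} contributes a bounded function of $t$ with values in $H^{1/2+\gamma}$.

In each block of $u_+$ we drop $Z_N$, apply \eqref{mult}, and replace $\varphi_k$ by $k^{1/2}\beta_1+\beta_2$. The last change has size $N^{-1/2}$. The total error is $O(N^{-3/4})$ in $L^2$ and $O(N^{1/2})$ in $H^1$, so it is summable in $H^a$ for $a<\frac35$. We do the same for $u_-$. Up to a function bounded in $H^{1/2+\gamma}$, we obtain
$$\kappa_\al=\frac{\lambda(0)}{\lambda}\Big(\frac{\ell(0)}{\ell}\Big)^{15/4}\im\sum_{k\ge1}\frac1k\Big(\widehat m(k)e^{i(k\al-\vartheta_k+\beta_2)}-\overline{\widehat m(k)}e^{-i(k\al+\vartheta_k+\beta_2)}\Big).$$
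This is \eqref{formula}, and Theorem~\ref{smooth} follows.

\section{Proof of Proposition~\ref{sums}}\label{sec:sums}

Let $R=N^{1/2}$, write $\beta=\beta_1(t,\cdot)$, and regard $\al$ and $y$ as bounded real numbers. Put
$$r_n^\pm=\frac2{3\tau}\big(2\pi n\mp(\al-y)\big).$$
By Poisson summation,
$$K^\pm_\omega=N\sum_n\int\omega(\xi)\exp\Big(\pm iR^3\Big[\tau\xi^{3/2}-\frac{3\tau r_n^\pm}{2R}\,\xi-\frac\beta{R^2}\,\xi^{1/2}\Big]\Big)d\xi.$$
The terms with $|n|\gg R$ add up to $O(1)$, by integration by parts. To the remaining $O(R)$ terms we apply the method of stationary phase, uniformly in the parameters. Without the term $\beta\xi^{1/2}/R^2$, the critical point would be $(r_n^\pm/R)^2$. That term moves it by $O(R^{-2})$, so evaluating the full phase at $(r_n^\pm/R)^2$ causes an error $O(R^{-1})$. Each main term is $O(R^{1/2})$. We obtain
\begin{equation}\label{poisson}
K^\pm_\omega=\sum_nA_\omega(r_n^\pm)\,e^{i\Psi_n^\pm}+O(R^{1/2}),
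\end{equation}
where, with $r=r_n^\pm$,
$$A_\omega(r)=\Big(\frac{8\pi r}{3\tau}\Big)^{1/2}\omega(r^2/N)\,\mathbf 1_{r>0},\qquad
\Psi_n^\pm=\mp\Big(\frac{\tau r^3}2+\beta r-\frac\pi4\Big).$$
Only terms with $r\sim R$ occur. This proves a).

The error in \eqref{poisson} is harmless in c). It is also harmless in b), because $\|K_\omega^\pm\|_2\les R$. The amplitudes and their $\al$ derivatives are $O(R^{1/2})$, and
\begin{equation}\label{deriv}
\p_\al\Psi_n^\pm=r^2\mp\beta'r+\frac{2\beta}{3\tau},\qquad
\p_\al^2\Psi_n^\pm=\mp rH+\frac{4\beta'}{3\tau},\qquad H=\frac4{3\tau}+\beta''.
\end{equation}
On an admissible interval, $H\sim1$.

\medskip
\noindent\emph{Proof of b).}
Expand both factors by \eqref{poisson}. We denote their indices by $n,n_0$ and the corresponding values of $r_n^\pm$ by $r,r_0$.

In the products without a conjugate, the phase has derivative $\sim R^2$ and second derivative $O(R)$. Each of the $O(R^2)$ integrals is therefore $O(R^{-1})$, and the total is $o(N)$.

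In $K^-\overline{K^+}$, the phase has derivative $(r+r_0)(r-r_0+\beta')$ and second derivative $(r+r_0)H\sim R$. By van der Corput's lemma each integral is $O(R^{1/2})$, and it is $O(|n-n_0|^{-1})$ when $|n-n_0|$ exceeds a large constant. The total is $O(R^{3/2})=o(N)$.

In $K^+\overline{K^+}$, the difference $d=r-r_0=\frac2{3\tau}\big(2\pi(n-n_0)+y-y_0\big)$ does not depend on $\al$. The phase has derivative $d(r+r_0-\beta')$ and second derivative $-dH$. If $d\ne0$, the integral is $O(1/|d|)$, and these terms add up to $O(R\log R)$. The case $d=0$ occurs only for $y=y_0$ and $n=n_0$. Then the phases cancel, and we are left with a Riemann sum of step $4\pi/3\tau$:
$$\sum_nA_{\omega_1}(r_n^+)A_\omega(r_n^+)=2\int_0^\infty r\,(\omega_1\omega)(r^2/N)\,dr+O(R)=N\int\omega_1\omega+O(R).$$

\noindent\emph{Proof of c).}
Expand the fourth power of the sum in \eqref{poisson}. To each quadruple of indices associate
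$$P=n_1-n_2+n_3-n_4,\qquad B=n_1^2-n_2^2+n_3^2-n_4^2.$$
By \eqref{deriv}, the phase has derivative $(\frac{4\pi}{3\tau})^2B+O(|P|)$ and second derivative $-\frac{4\pi}{3\tau}PH$. Let $C$ be a large constant. The integral over $J$ is $O(R^2\la B\ra^{-1})$ if $|B|\ge C|P|$, and $O(R^2|P|^{-1/2})$ otherwise. Moreover
$$2(n_1-n_2-P)(n_3-n_2-P)=2Pn_2+P^2-B.$$
If $(P,B)\ne(0,0)$, the right side vanishes for at most one $n_2$. By the divisor bound, such a pair $(P,B)$ comes from $O(R^{1+\eps})$ quadruples. The pair $(0,0)$ comes from $O(R^2)$ quadruples. Hence
$$\|K^+_\omega\|_{L^4(J)}^4\les R^4+R^{3+\eps}\sum_{|P|\les R}\big(|P|^{1/2}+\log R\big)\les R^{9/2+\eps}.$$

\noindent\emph{Proof of d).}
We use $\tau$ as the time variable, and extend $\beta_1$ by its endpoint values outside $[0,\tau(T)]$. Then $\beta_1$ is Lipschitz in $(\tau,\al)$, and $\p_\tau\p_\al\beta_1\in L^\infty L^2$. Let $b$ be its mollification in both variables at scale $N^{-1/2}$. Since $|\beta_1-b|\les N^{-1/2}$, we may expand $e^{-i\sqrt k(\beta_1-b)}$ in a power series. It then suffices to prove, for $|c_k|\le1$ and a smooth cutoff $\chi\ge0$, that
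\begin{equation}\label{four}
\iint\chi(\tau)\Big|\sum_{k\sim N}c_ke^{i(k\al+k^{3/2}\tau-k^{1/2}b)}\Big|^4d\al\,d\tau\les N^{2+3\eps}.
\end{equation}
Indeed, \eqref{four} makes $\sum_NN^{-2-4\eps}\|K_\omega^+\|_4^4$ integrable in $t$, and we let $\eps\to0$ along a sequence.

The left side of \eqref{four} is bounded by the sum, over $k_1,\dots,k_4$, of
$$I=\Big|\iint\chi(\tau)\,e^{i(j\al+\Omega\tau)}e^{-i\Theta b}\,d\al\,d\tau\Big|.$$
Here $j$, $\Omega$ and $\Theta$ are the alternating sums of the $k_i$, the $k_i^{3/2}$ and the $k_i^{1/2}$. Each derivative of $e^{-i\Theta b}$ costs at most $N^{1/2}$. So $I=O(N^{-10})$ unless $|j|,|\Omega|\le N^{1/2+\eps}$, which we now assume.

Replacing $k_4$ by $k_4+j=k_1-k_2+k_3$ changes $\Omega$ by $O(N^{1+\eps})$ and $\Theta$ by $O(N^\eps)$. After this replacement both are second differences, so that
$$|\Omega|\sim N^{-1/2}|k_1-k_2||k_3-k_2|\sim N|\Theta|.$$
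It follows that the original $\Theta$ is $O(N^\eps)$. At most one integration by parts in each variable now gives $I\les N^{2\eps}\la j\ra^{-1}\la\Omega\ra^{-1}$.

Fix $j,k_1,k_2$, and let $d=k_1-k_2-j$, so that $k_4=k_3+d$. If $d\ne0$, then $\Omega$ is monotone in $k_3$ with increments $\sim|d|N^{-1/2}$. Thus
$$\sum_{k_3}\la\Omega\ra^{-1}\les1+N^{1/2}|d|^{-1}\log N.$$
If $d=0$, this sum is $O(N)$. Summing in $k_1,k_2$ gives $O(N^2)$, and the sum in $j$ costs $\log N$. This proves \eqref{four} and Proposition~\ref{sums}.

\section{Proof of Proposition~\ref{curv}}\label{sec:curv}

We begin with two facts from classical potential theory. We include the proof because the range of exponents matters.

\begin{lemma}\label{cauchy}
Let $r>\frac32$.\\
i) Suppose that $z-\al\in H^r$ and $\re z_\al>0$. Let $f\in H^a$, $0\le a\le1$, be the $L^2$ boundary value on this curve of a periodic function which is holomorphic below it and bounded as $y\to-\infty$. Then $\|P_+f\|_{H^{a+r-3/2}}\les\|f\|_{H^a}$.\\
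ii) For $\frac32-r\le a<r-\frac12$, the map $\eta\mapsto G(\eta)$ is smooth from $H^r$ to the space of bounded operators $H^a\to H^{a-1}$.
\end{lemma}

\begin{proof}
Let $\cC f(\al)$ be the limit, as $Z\to z(\al)$ from above, of the Cauchy integral
$$\frac1{4\pi i}\int_\T f(\al')z_\al(\al')\cot\frac{z(\al')-Z}2\,d\al'.$$
By Plemelj's formula, $\cC=P_+-\cK$ modulo constants, where
$$\cK f=\frac1{2\pi i}\int_\T L(\al,\al')f_\al(\al')\,d\al',\qquad
L=\log\frac{\sin\frac12(z(\al')-z(\al))}{\sin\frac12(\al'-\al)}.$$
The quotient has positive real part. It equals $\cos\delta+\sin\delta\cot\frac12(\al'-\al)$, where $2\delta$ is the increment of $z-\al$ between $\al$ and $\al'$. Now $(e^{ik\al'}-e^{ik\al})\cot\frac12(\al'-\al)$ is a combination, with bounded coefficients, of the $e^{ij\al'+i(k-j)\al}$ with $j$ between $0$ and $k$. Hence $\delta\cot\frac12(\al'-\al)$ lies in the algebra $H^{r-1/2}(\T^2)$. So does $L$, and it depends smoothly on $z$. It follows that
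$$\cK:H^a\to H^{\min(a,1)+r-3/2},\qquad a\ge\tfrac32-r.$$
For $f$ as in i), $\cC f$ is constant by Cauchy's theorem. This proves i).

For ii), take $z=x+i\eta(x)$ and work with real functions modulo constants. In the stated range $\cK$ is compact on $H^a$, so $\re\cC=\frac12-\re\cK$ has index zero. Suppose that $\re\cC f$ is constant. Iterating the bound for $\cK$ shows that $f$ is H\"older continuous. By the maximum principle, its Cauchy integral is constant above the curve. The jump across the curve is the real function $f$, so the imaginary part of the Cauchy integral is constant on the lower side too. Thus the integral is constant below the curve, and $f$ is constant. So $\re\cC$ is invertible.

If $\psi^*$ is the trace of the harmonic conjugate of $\phi$, then $\cC(\psi+i\psi^*)$ is constant and $G(\eta)\psi=-\p_x\psi^*$. Hence $G(\eta)=\p_x(\re\cC)^{-1}\im\cC$, which proves ii).
\end{proof}

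\noindent\emph{Regularity in time.}
Let $Y^a=\{f\in X^a:f_t\in X^{a-3/2}\}$. We first work in the variable $x$. By \eqref{ww}, $\eta_t$ and $\psi_t$ are bounded in $H^{2-}$ and $H^{3/2-}$. So $\eta\in X^{7/2}$ and $\psi\in X^3$. Using \eqref{ww} again, $\eta\in Y^{7/2}$ and $\psi\in Y^3$.

Apply Lemma~\ref{cauchy}ii) with $r=\frac72-$, and with $r=2-$ for the time derivative. It shows that $G(\eta)$ maps $Y^a$ to $Y^{a-1}$ for $\frac32\le a\le3$. The harmonic extension of $b\in Y^a$ has gradient $(b_x+iG(\eta)b)/(1-i\eta_x)$ on the surface, and this is in $Y^{a-1}$ by \eqref{prod}. In particular $w\in Y^2$.

The second equation in \eqref{ww} is Bernoulli's law
\begin{equation}\label{bern}
\phi_t|_{y=\eta}=\kappa-g\eta-\tfrac12|w|^2\in Y^{3/2},
\end{equation}
so the trace of $\nabla\phi_t$ is in $Y^{1/2}$. Let $W=\phi_x-i\phi_y$, which is holomorphic in the fluid. On the surface, $W_z=\bar w_x/(1+i\eta_x)\in Y^1$, and
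\begin{equation}\label{acc}
D\bar w=W_t+wW_z\in Y^{1/2}.
\end{equation}
The chain rule used here is justified by mollifying $\eta$ and $\psi$ and applying Lemma~\ref{cauchy}ii).

The arclength variable is $\al=\ell^{-1}\int_0^x(1+\eta_x^2)^{1/2}dx+\al_0(t)$, and $V=\al_t+\al_x\re w$. The condition on the mean of $V$ determines $\p_t\al_0$ as a H\"older continuous function. Thus $\al-x\in Y^{7/2}$ and $V\in X^2$. The change of variable preserves $X^a$ for $-1\le a\le\frac72$, where negative $a$ follows by duality. By the chain rule it preserves $Y^a$ for $\frac12\le a\le\frac72$. From now on we work in the variable $\al$, and we write $\p_\sigma=\ell^{-1}\p_\al$.

Differentiating $Dz=w$ in $\al$ gives, with $\nu=D\theta$,
\begin{equation}\label{kin}
w_\sigma=(\mu+i\nu)e^{i\theta},\qquad[D,\p_\sigma]=-\mu\p_\sigma,\qquad D\kappa=\nu_\sigma-\mu\kappa.
\end{equation}
So $\mu+i\nu=w_\al/z_\al\in Y^1$, and hence $V\in Y^2$ and $D\kappa\in X^0$. Both $V$ and $D\kappa$ vanish at $t=0$, because $w(0)=0$. Next,
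$$z_t=w-Vz_\al\in Y^2,\qquad w_t=Dw-Vw_\al\in Y^{1/2}.$$
Differentiating $w_\al/z_\al$ twice in time and using \eqref{prod}, we get $\mu_{tt}\in X^{-2}$. Since $\ell_t/\ell$ is the mean of $\mu$, it follows that $\ell\in C^3$ and $V_{tt}\in X^{-1}$.

\medskip
\noindent\emph{The equation for the curvature.}
The tangential derivative of \eqref{bern} shows that
$$Dw+ig=(\kappa_\sigma+i\fa)e^{i\theta}$$
for some real $\fa\in X^{1/2}$. We apply $\p_\sigma$, use \eqref{kin}, and separate the tangential and normal components:
$$D\mu+\mu^2-\nu^2=\kappa_{\sigma\sigma}-\kappa\fa,\qquad D\nu+2\mu\nu=\fa_\sigma+\kappa\kappa_\sigma.$$
Now apply $D$ to the last identity in \eqref{kin}. The terms $\kappa\kappa_{\sigma\sigma}$ cancel, and
$$D^2\kappa=\fa_{\sigma\sigma}-2\nu\mu_\sigma-3\mu\nu_\sigma-\mu D\kappa+\kappa_\sigma^2+\kappa^2\fa+\kappa(\mu^2-\nu^2).$$
Every product in this computation is covered by \eqref{prod}. Writing $\equiv$ for equality modulo $X^{1/2}$, we have $\nu_\sigma-D\kappa\in X^1$ and
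\begin{equation}\label{almost}
D^2\kappa\equiv\fa_{\sigma\sigma}-2\nu\mu_\sigma-4\mu D\kappa.
\end{equation}

It remains to identify $\fa_{\sigma\sigma}$. If $h\in X^a$, $f\in X^b$, and $c=\min(a,a+b-\frac12)>0$, then
\begin{equation}\label{comm}
[P_+,h]f\in X^c.
\end{equation}
Indeed, the frequency of $h$ in this commutator dominates both the frequency of $f$ and that of the output. So \eqref{comm} follows from Young's inequality $\ell^2*\ell^1\subset\ell^2$.

By \eqref{acc}, the holomorphic functions $W_z$ and $W_t-ig$ have the boundary values
$$e^{-i\theta}\bar w_\sigma\in X^1,\qquad e^{-i\theta}(\kappa_\sigma-i\fa-w\bar w_\sigma)\in X^{1/2}.$$
By Lemma~\ref{cauchy}i) with $r=\frac72-$, their projections $P_+$ lie in $X^{5/2}$. By \eqref{comm}, this remains true after multiplication by powers of $e^{i\theta}\in X^{5/2}$. Therefore
\begin{equation}\label{holo}
P_+\bar w_\sigma,\qquad P_+(\mu-i\nu),\qquad P_+(\kappa_\sigma-i\fa-w\bar w_\sigma)\quad\text{belong to }X^{5/2}.
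\end{equation}

We differentiate the last of these twice. The first statement in \eqref{holo}, together with \eqref{comm} for $(a,b)=(2,-1)$ and $(1,0)$, gives $P_+(w\bar w_{\sigma\sigma\sigma})\equiv P_+(w_\sigma\bar w_{\sigma\sigma})\equiv0$. The second statement, with \eqref{kin} and \eqref{comm}, gives
$$P_+(\bar w_\sigma w_{\sigma\sigma})\equiv(\mu-i\nu)P_+(\mu_\sigma+i\nu_\sigma)\equiv2i(\mu-i\nu)P_+\nu_\sigma,\qquad
P_+(\nu\mu_\sigma)\equiv i\nu P_+\nu_\sigma.$$
Since $-iP_+\kappa_{\sigma\sigma\sigma}=-\Lambda^2P_+\kappa$, we obtain $P_+\fa_{\sigma\sigma}\equiv-\Lambda^2P_+\kappa-2(\mu-i\nu)P_+\nu_\sigma$. Hence
$$P_+\big(\fa_{\sigma\sigma}-2\nu\mu_\sigma+\Lambda^2\kappa+2\mu\nu_\sigma\big)\equiv0.$$
The function in parentheses is real, so it is itself in $X^{1/2}$. Substituting this in \eqref{almost} gives \eqref{second}. The proof of Proposition~\ref{curv} is complete.

\medskip
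\noindent
{\bf Remark 2.} The arguments of Sections~\ref{sec:main} and \ref{sec:sums} apply with $\tau=t$, $\rho=1$ and $\beta_1=\beta_2=\cN=0$. Thus, if $f$ is real, has bounded variation and has a jump, then for every $t>0$ the graph of $\cos(t|\p_x|^{3/2})f$ has dimension in $[\frac{11}8,\frac32]$ over every interval.

\medskip
\noindent
{\bf Remark 3.} We do not know whether the dimension equals $\frac32$ at every positive time, even in this linear case. It would suffice to lower the exponent $\frac9{16}$ in Proposition~\ref{sums}c) to $\frac12$.

\end{document}
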